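# Device-independent certification of entangled joint measurements beyond post-selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A joint measurement can be shown to be entangled by applying it to halves of two independent entangled pairs, post-selecting an outcome, and running a Bell test on the other halves. For a Bell state measurement of visibility $p$ this fails below $p\approx0.69$, where the post-selected states become Bell local. Lee's causal-model test works for $p>1/2$, but it excludes only classical explanations, and its bounds for LOCC and unentangled measurements were left open. This paper determines those bounds exactly and shows that Lee's statistics certify entanglement only for $p>1/\sqrt2$. A new non-linear inequality is then derived, which holds for all separable measurements on independent quantum sources of any dimension. The noisy Bell state measurement violates it for $p>\sqrt{3/8}\approx0.612$. The entanglement of a measurement can hence be certified even when every state it prepares is Bell local, with no additional parties and no additional settings for the device under test.

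---

Teleportation and quantum repeaters need joint measurements that are *entangled*, meaning that some measurement operator is not separable. It is therefore important to know how much noise such a measurement can suffer before its entanglement is no longer visible in output statistics. The standard benchmark is the noisy Bell state measurement

$$E_c=p\,|\psi_c\rangle\langle\psi_c|+(1-p)\,\mathbb I/4, \tag{1}$$

where the $|\psi_c\rangle$ are the four Bell states.

Previous approaches fall into three groups. The first bounds the Hilbert space dimension [1,2], and so is not device-independent. The second self-tests the preparations, using additional parties or additional, nearly ideal, settings of the measuring device [3–5]. The third, to which this paper belongs, uses one fixed measurement and assumes that the two sources are independent.

In this third setting, entanglement is usually certified by post-selecting an outcome and violating a Bell inequality [6–8]. With maximally entangled sources the post-selected states are Werner states of visibility $p$, so the CHSH inequality requires $p>1/\sqrt2$. The best Bell inequalities reach $p\approx0.6924$, and local models exclude any improvement below $0.6910$ [9,10]. Šupić, Bancal, Cai and Brunner [11] found Bell-local statistics that nevertheless self-test the Bell state measurement. Their result is for the noiseless case, where the post-selected states are maximally entangled.

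Lee [12], adapting the bilocality inequality of Refs. [13,14], showed that (1) has no classical causal model for $p>1/2$, and hence that causal models detect non-classicality which post-selection misses. This does not certify entanglement, and Ref. [12] asked for the corresponding bounds on LOCC, unentangled and entangled measurements.

This paper answers that question, and then strengthens the separation of Ref. [12] from non-classicality to entanglement. The classical causal model is replaced by a much larger one, in which the sources are quantum and the measurement is any separable one. This larger model is ruled out for $p>\sqrt{3/8}$.

*Certifying entangled joint measurements.—* Two independent sources prepare states $\rho_{AA'}$ and $\rho_{BB'}$ of arbitrary dimension. Alice holds $A$, chooses a setting $x$, and obtains $a=\pm1$ from an observable $-\mathbb I\le A_x\le\mathbb I$. Bob does the same on $B$, with setting $y$, outcome $b$ and observable $B_y$. Charlie has no input. He measures $\{E_c\}$ on $A'B'$ and computes bits $C^i(c)=\pm1$ from his outcome. The correlators

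$$\langle A_xB_yC^i\rangle=\sum_{a,b,c}ab\,C^i(c)\,P(a,b,c|x,y)$$

are extended linearly to combinations of settings.

Charlie's measurement is *separable* if

$$E_c=\sum_k R_{ck}\otimes T_{ck},\qquad R_{ck},T_{ck}\ge0 .$$

Integrals may replace the sums throughout. This class contains all LOCC measurements, all wirings of quantum boxes [11], and the classical causal model, in which both sources are classical.

With two settings each, define

$$M=\frac14\sum_{x,y}\langle A_xB_yC^0\rangle,\qquad N=\frac14\sum_{x,y}(-1)^{x+y}\langle A_xB_yC^1\rangle .$$

Classical sources give $\sqrt{|M|}+\sqrt{|N|}\le1$ [12,14].

The set-up above is the ancilla-based realisation of the preparation devices in Ref. [12]. It ensures that Charlie's systems, averaged over $a$ and $b$, do not depend on $x$ and $y$. Ref. [12] allows such a dependence in its formal model, but it must be excluded. Otherwise the outputs $a=(-1)^x$, $b=(-1)^y$, $C^0=ab$, $C^1=1$ give $M=N=1$ classically.

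For any pair $A_0,A_1$ of Alice's observables write $U_\pm=(A_0\pm A_1)/2$, and define $V_\pm$ likewise for Bob. All the bounds below rest on the following lemma.

**Lemma.** *Let Charlie's measurement be separable. Then there is a single probability space, with expectation $\mathbb E$, with the following property. To each pair of Alice's settings one can assign numbers $q_\pm\ge0$ and random variables $z_\pm\ge0$, with*

$$q_++q_-=1,\qquad z_++z_-\le1,$$

*and likewise $q'_\pm,z'_\pm$ to each pair of Bob's settings, such that for all pairs, all signs $s,t$ and all $i$,*

$$\langle U_sV_tC^i\rangle^2\le q_s\,q'_t\;\mathbb E[z_sz'_t]. \tag{2}$$

*Proof.* Let $\omega=(c,k)$ have probability $\pi_\omega=\mathrm{tr}(\rho_{A'}R_\omega)\,\mathrm{tr}(\rho_{B'}T_\omega)$. Let $\alpha_\omega$ be the normalised state proportional to $\mathrm{tr}_{A'}[(\mathbb I\otimes R_\omega)\rho_{AA'}]$, and define $\beta_\omega$ likewise. Then

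$$\langle U_sV_tC^i\rangle=\mathbb E\big[C^i\,\langle U_s\rangle_\alpha\langle V_t\rangle_\beta\big],\qquad \mathbb E[\alpha\otimes\beta]=\rho_A\otimes\rho_B . \tag{3}$$

The second identity follows from $\sum_cE_c=\mathbb I$ and the independence of the sources.

For a pair of Alice's settings, put

$$Q_\pm=\tfrac12\mathbb I\pm\tfrac14(A_0A_1+A_1A_0).$$

As $A_0^2,A_1^2\le\mathbb I$, expanding the square gives, for all real $f,g$,

$$(fU_++gU_-)^2\le f^2Q_++g^2Q_- . \tag{4}$$

In particular $Q_\pm\ge U_\pm^2\ge0$. Define

$$q_\pm=\mathrm{tr}(\rho_AQ_\pm),\qquad z_\pm=\langle U_\pm\rangle_\alpha^2/\langle Q_\pm\rangle_\alpha .$$

If $\langle Q_\pm\rangle_\alpha=0$ then $\langle U_\pm\rangle_\alpha=0$, and such ratios are set to zero. Clearly $q_++q_-=1$.

Now take the expectation of (4) in $\alpha$, with $f=\langle U_+\rangle_\alpha/\langle Q_+\rangle_\alpha$ and $g=\langle U_-\rangle_\alpha/\langle Q_-\rangle_\alpha$. Since $\langle O\rangle^2\le\langle O^2\rangle$ for Hermitian $O$, this yields $(z_++z_-)^2\le z_++z_-$. Hence $z_++z_-\le1$.

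Define Bob's quantities in the same way. The first identity in (3) and the Cauchy–Schwarz inequality give

$$\langle U_sV_tC^i\rangle^2\le\Big(\mathbb E\sqrt{\langle Q_s\rangle_\alpha\langle Q'_t\rangle_\beta}\,\sqrt{z_sz'_t}\Big)^2\le\mathbb E\big[\langle Q_s\rangle_\alpha\langle Q'_t\rangle_\beta\big]\;\mathbb E[z_sz'_t].$$

The first factor is linear in $\alpha\otimes\beta$. By the second identity in (3), it equals $q_sq'_t$. $\square$

The bound $z_++z_-\le1$ is an uncertainty relation in terms of expected anticommutators, of the kind studied in Ref. [15]. The point of the lemma is that Charlie can correlate $z$ with $z'$ at will, whereas source independence forces the contribution of the anticommutators to factorise.

Consider correlators $I_\mu$ of the form in (2), with weights $w_\mu\ge0$. Taking cube roots in (2) and applying Hölder's inequality gives

$$\Big(\sum_\mu w_\mu|I_\mu|^{2/3}\Big)^3\le\Big(\sum_\mu w_\mu q_\mu\Big)\Big(\sum_\mu w_\mu q'_\mu\Big)\;\mathbb E\sum_\mu w_\mu z_\mu z'_\mu . \tag{5}$$

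The combinations $U_\pm$, and the elimination of unobserved weights in this way, follow the derivation of the bilocality inequality [14].

**Result 1.** *Every separable measurement satisfies*

$$|M|^{2/3}+|N|^{2/3}\le1,$$

*and every point of this region is attained by a one-way LOCC measurement. The maximum of $\sqrt{|M|}+\sqrt{|N|}$ is $2^{1/4}$ for both LOCC and separable measurements, and $\sqrt2$ for entangled measurements.*

*Proof.* One has $M=\langle U_+V_+C^0\rangle$ and $N=\langle U_-V_-C^1\rangle$. With unit weights, each factor on the right of (5) is at most one. This proves the inequality.

To saturate it, let one source supply the setting of a Bell test on the other, as in Ref. [16]. The first source sends Alice and Charlie a bit $\lambda$, equal to $0$ with probability $\cos^2\theta$, and Alice outputs $(-1)^{\lambda x}$. The second source emits $|\phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$, and Bob measures $\cos\theta\,\sigma_Z+(-1)^y\sin\theta\,\sigma_X$. Charlie measures $\sigma_Z$ if $\lambda=0$ and $\sigma_X$ if $\lambda=1$. He reports the result as $C^\lambda$ and chooses his other bit at random. This gives

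$$(M,N)=(\cos^3\theta,\sin^3\theta).$$

Flipping each of Charlie's bits with a suitable probability fills the region. By concavity, $\sqrt{|M|}+\sqrt{|N|}\le2^{1/4}$ on the region, with equality at $\theta=\pi/4$.

For an arbitrary measurement, Cauchy–Schwarz gives $M^2\le\langle U_+^2\otimes V_+^2\rangle\le q_+q'_+$, and similarly $N^2\le q_-q'_-$. Hence $|M|+|N|\le1$. This gives the familiar value $\sqrt2$, attained by the ideal Bell state measurement [14]. $\square$

Classical, separable and general strategies thus obey $|M|^r+|N|^r\le1$ with $r=1/2$, $2/3$ and $1$ respectively. It matters that Charlie has no input, since with one, product measurements already reach $\sqrt2$ [17].

Two settings will turn out to be too few to improve on the CHSH threshold. Give Alice instead two settings $A^{ij}_0,A^{ij}_1$ for each pair $i<j$ in $\{1,2,3\}$, six in all, and put

$$U_{ij}=\tfrac12(A^{ij}_0+A^{ij}_1),\qquad U_{ji}=\tfrac12(A^{ij}_0-A^{ij}_1).$$

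Define $V_{ij}$ likewise for Bob, and let Charlie compute three bits $C^1,C^2,C^3$.

**Result 2.** *Every separable measurement satisfies*

$$\mathcal S:=\sum_{i}\sum_{j,k\ne i}w_{jk}\,\big|\langle U_{ij}V_{ik}C^i\rangle\big|^{2/3}\le6^{4/3},$$

*where $w_{jk}=3$ for $j\ne k$ and $w_{jj}=1$.*

*Proof.* The lemma provides $q_{ij}+q_{ji}=1$ and $z_{ij}+z_{ji}\le1$, and likewise for Bob. For fixed $i$ and $j$, the weights $w_{jk}$ sum to $4$. So the first two factors in (5) each equal $4\times3=12$. As $12\times12\times9=6^4$, it remains to show that

$$F:=\sum_i\sum_{j,k\ne i}w_{jk}\,z_{ij}z'_{ik}\le9 .$$

The function $F$ is bilinear with non-negative coefficients. It is therefore maximised when every $(z_{ij},z_{ji})$ and every $(z'_{ij},z'_{ji})$ equals $(1,0)$ or $(0,1)$. Draw an arrow $i\to j$ when $z_{ij}=1$. This defines a tournament $T$, that is, an orientation of the complete graph. In the same way $z'$ defines a tournament $T'$. Then

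$$F=3X+K,\qquad X=\sum_iX_i,\qquad X_i=z_{ij}z'_{ik}+z_{ik}z'_{ij},$$

where $j,k$ are the two vertices other than $i$, and $K\le3$ counts the arrows common to $T$ and $T'$.

Let $d_i,d'_i$ be the out-degrees of $i$ in $T$ and $T'$. Then $X_i\le\min(d_i,d'_i)$ and $\sum_id_i=\sum_id'_i=3$, so $X\le3$. If $X\le2$, then $F\le9$.

Suppose $X=3$, so that $X_i=d_i=d'_i$ for all $i$. Some vertex has $d_i=1$, and $X_i=1$ means that $T$ and $T'$ leave it by different arrows. So $T\ne T'$. A transitive tournament is determined by its out-degrees, so $T$ and $T'$ must be the two opposite cycles. Then $K=0$ and $F=9$. $\square$

*Quantum violation.—* Let both sources emit $|\phi^+\rangle$, and let Alice and Bob measure

$$A^{ij}_x=B^{ij}_x=\frac{\sigma_i+(-1)^x\sigma_j}{\sqrt2},$$

so that $U_{ij}=V_{ij}=\sigma_i/\sqrt2$. Charlie performs (1) and takes $C^i(c)$ to be the eigenvalue of $\sigma_i\otimes\sigma_i$ on $|\psi_c\rangle$. Then $\sum_cC^i(c)E_c=p\,\sigma_i\otimes\sigma_i$. This operator equals its transpose, so

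$$\langle U_{ij}V_{ik}C^i\rangle=\frac p4\,\mathrm{tr}(U_{ij}\sigma_i)\,\mathrm{tr}(V_{ik}\sigma_i)=\frac p2$$

for all twelve terms. The weights sum to $24$, so $\mathcal S=24(p/2)^{2/3}$. Result 2 is therefore violated exactly when

$$p>\sqrt{3/8}\approx0.612 .$$

If the sources emit Werner states of visibilities $v_1$ and $v_2$, then $p$ is replaced by $pv_1v_2$.

Keeping only one pair of settings gives the statistics of Ref. [12], with $M=N=p/2$. The same experiment hence still certifies non-classicality for $p>1/2$. These two-setting statistics violate Result 1 for $p>1/\sqrt2$. At $p=1$ they are those of Ref. [11], so Result 1 makes the certification of entanglement found there robust to noise.

*Post-selection.—* In this experiment each outcome $c$ occurs with probability $1/4$ and leaves Alice and Bob in the state

$$p\,|\psi_c\rangle\langle\psi_c|+(1-p)\,\mathbb I/4 .$$

Up to a local unitary, this is a Werner state. It has a local hidden variable model for all projective measurements when $p\le0.6875$ [9]. Recent preprints raise this value to $0.6910$ [10] and extend the model to all POVMs [18]. Combining Ref. [9] with the violation above proves the following.

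**Result 3.** *For $\sqrt{3/8}<p\le0.6875$, the measurement (1) is device-independently certified to be entangled, although every post-selected state is Bell local for all projective measurements.*

Including $c$ in the hidden variable shows that the entire distribution $P(a,b,c|x,y)$ is Bell local in this range. The lemma used only that the post-selected states are separable and average to a product state. The violation therefore also certifies that entanglement was swapped.

The next result limits how far any such test can go.

**Result 4.** *Let Alice's source emit $|\phi^+\rangle$, and let Bob's source and measurements be arbitrary. The statistics of (1) can be reproduced by a one-way LOCC measurement on independent sources in each of the following cases:*

1. *$p\le1/\sqrt2$, and Alice uses the two settings $(\sigma_Z\pm\sigma_X)/\sqrt2$;*
2. *$p\le\sqrt{10}/6\approx0.527$, and Alice uses the six settings above;*
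3. *$p\le1/2$, and Alice uses any POVMs.*

*Proof.* The measurement (1) equals an ideal Bell state measurement preceded by depolarising noise of visibility $p$ on $A'$. Let $\tau_{a|x}$ be the unnormalised state of $A'$ after this noise, given Alice's setting and outcome. Suppose that it has a local hidden state model,

$$\tau_{a|x}=\int d\mu(\lambda)\,P(a|x,\lambda)\,\tau_\lambda .$$

Replace Alice's source by the classical variable $\lambda$, and let her answer according to $P(a|x,\lambda)$. Charlie reads $\lambda$ and measures $\mathrm{tr}_{A'}[(\tau_\lambda\otimes\mathbb I)|\psi_c\rangle\langle\psi_c|]$ on $B'$. This one-way LOCC strategy reproduces the statistics.

In case 3, the required model was given by Werner for projective measurements [19], and for all POVMs in Refs. [20,21].

In cases 1 and 2, $\tau_{a|x}=(\mathbb I+a\,p\,\mathbf e\cdot\boldsymbol\sigma)/4$, where $\mathbf e$ is obtained from $(1,1,0)/\sqrt2$ by permutations and sign changes. Take pure hidden states with Bloch vector $\mathbf n$, distributed symmetrically under $\mathbf n\to-\mathbf n$, and let $a=\mathrm{sgn}(\mathbf n\cdot\mathbf e)$. The model works at visibility $p$ if the mean of $a\,\mathbf n$ is $p\,\mathbf e$.

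In case 1, choose $\mathbf n$ uniformly from $\pm\hat x,\pm\hat z$. The mean is $\mathbf e/\sqrt2$.

In case 2, choose $\mathbf n$ uniformly from the signed permutations of $(2,1,0)/\sqrt5$. By symmetry the mean is parallel to $\mathbf e$. Its length is the mean of $|\mathbf n\cdot\mathbf e|$, namely $(2+2+1)/(3\sqrt{10})=\sqrt{10}/6$, a value known from six-setting steering [22].

Smaller $p$ is obtained by mixing with random outputs. $\square$

By case 1 and Result 1, the statistics of Ref. [12] certify entanglement if and only if $p>1/\sqrt2$. In particular, throughout the range in which Ref. [12] improves on post-selection, its statistics can be produced by LOCC. By case 3, its threshold $1/2$ cannot be beaten by any test of entanglement that uses a maximally entangled source.

*Generalisation to $4^n$ outcomes.—* Let the indices now range over $\{1,\dots,m\}$, with $m\ge2$. Alice and Bob have two settings for each pair $i<j$, and Charlie computes $m$ bits. Define $\mathcal S_m$ by the formula in Result 2. The inequalities of Results 1 and 2 are the cases $m=2$ and $m=3$ of the following.

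**Result 5.** *Every separable measurement satisfies*

$$\mathcal S_m\le\binom m2(3m-5)^{2/3}(2m-3)^{1/3}.$$

*Proof.* The first two factors in (5) each equal $(3m-5)\binom m2$. As before, it suffices to show for any two tournaments $T,T'$ that

$$F=3X+K\le(2m-3)\binom m2=6\binom m3+\binom m2 .$$

Here $K$ counts common arrows, and $X=\sum_\Delta X_\Delta$. The sum is over triples $\Delta$ of vertices, and $X_\Delta$ is the three-vertex quantity from the proof of Result 2.

Let $H$ be the directed graph formed by the $D$ arrows of $T$ that are reversed in $T'$, so that $K=\binom m2-D$. Let $Y$ be the number of directed 3-cycles in $H$. Let $W$ be the number of pairs of arrows in $H$ with a common tail or a common head.

It was shown above that $X_\Delta\le2$ unless $\Delta$ is a 3-cycle of $H$, in which case $X_\Delta=3$.

Suppose that $\Delta$ contains a pair counted by $W$. Within $\Delta$, the shared vertex has out-degree $2$ in one tournament and $0$ in the other, so it contributes nothing to $X_\Delta$. The other two vertices have total out-degree $1$ in the former tournament, so $X_\Delta\le1$. A triple contains at most two such pairs. Hence

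$$X\le2\binom m3+Y-\frac W2 .$$

Let $d^+_v$ and $d^-_v$ be the out-degree and in-degree of $v$ in $H$. At most $d^+_vd^-_v$ directed 3-cycles pass through $v$, so

$$3Y\le\sum_vd_v^+d_v^-\le\frac12\sum_v\big[(d^+_v)^2+(d^-_v)^2\big]=W+D .$$

Thus $3X\le6\binom m3+D$, and adding $K$ gives the claim. $\square$

To violate this bound, let each source emit $|\phi^+\rangle^{\otimes n}$. Charlie measures in the basis of products of $n$ Bell states, with white noise of visibility $p$. Replace the $\sigma_i$ by $m=2n+1$ pairwise anticommuting $n$-qubit Pauli operators $\Gamma_i$. Each $\Gamma_i\otimes\Gamma_i$ is traceless, equal to its transpose, and diagonal in Charlie's basis. Every correlator therefore again equals $p/2$, and

$$\mathcal S_m=2\binom m2(3m-5)(p/2)^{2/3}.$$

Entanglement is certified for

$$p>\sqrt{\frac{4n-1}{12n-4}} .$$

This threshold is approximately $0.592$ for $n=2$, and it decreases to $1/\sqrt3$. The test needs only binary outputs for Alice and Bob. For very large $n$, Bell tests with many outcomes reach lower visibilities [23].

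*Conclusion.—* The causal-model approach has been extended from non-classical to entangled joint measurements. The LOCC and separable bounds requested in Ref. [12] coincide, and are given exactly by Result 1. With six settings per party, source independence certifies the entanglement of the noisy Bell state measurement for $p>\sqrt{3/8}$. This is below the visibility at which its post-selected states become Bell local.

Two questions remain open. First, Result 2 is not claimed to be tight. With maximally entangled sources, the optimal threshold for entanglement lies between $1/2$ and $\sqrt{3/8}$, and for the six settings used here it is at least $\sqrt{10}/6$. Second, the threshold $1/2$ for non-classicality alone has not been lowered here. By Result 4, a test that lowers it using maximally entangled sources would also be violated by an LOCC measurement.
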